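\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{summarytheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\coneoff}{\widehat{\Sigma}}
\newcommand{\dcone}{\hat d}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\pc}{Pc}

\title{Remote walls and stability recognition for Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cashen, Chu, and Tao proved that coning off the wide parabolic subcomplexes of the Davis complex of a finite rank Coxeter system yields a hyperbolic space that recognizes Morse quasigeodesics and stable subspaces. We give a short proof that works in the Cayley graph and the root system. It rests on a dichotomy for two disjoint walls: either their reflections lie in a common wide parabolic subgroup, or only boundedly many of the walls separating any two vertices cross them both. The same tools give short proofs of the accompanying theorems on acylindricity and on purely loxodromic subgroups.
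\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the hyperbolic directions in a Coxeter system $(W,S)$ of finite rank. Call $T\subset S$ \emph{wide} if its Coxeter diagram has two nonspherical components, or has an affine component with at least three vertices. The group $W_T$ is then virtually a product of two infinite groups, so a Morse quasigeodesic cannot stay long in one of its cosets. The \emph{coned-off space} $\coneoff$ is obtained from the 1--skeleton of the Davis complex $\Sigma$ by coning off all of these cosets. Cashen, Chu, and Tao \cite{CCT} showed that $\coneoff$ does for $W$ what the curve graph does for a mapping class group. Our purpose is to give a simpler proof of their main theorem.

\begin{summarytheorem}[Theorems~\ref{thm:hyperbolic} and~\ref{thm:morse}, Corollary~\ref{cor:stable}]
The geodesic space $\coneoff$ is hyperbolic. A quasigeodesic in $\Sigma$ is Morse if and only if its composition with the natural map to $\coneoff$ is a quasigeodesic. A quasigeodesically connected subspace of $\Sigma$ is stable if and only if the natural map embeds it quasiisometrically in $\coneoff$. In each implication, the constants of the conclusion depend only on those of the hypothesis and on $(W,S)$.
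\end{summarytheorem}

The description of Morse combinatorial geodesics conjectured in \cite{CL} and proved in \cite{CCT} falls out along the way (Corollary~\ref{cor:labels}). With a little more work the method also recovers the following results of \cite{CCT}.

\begin{summarytheorem}[Theorems~\ref{thm:acyl} and~\ref{thm:subgroups}]
The action of $W$ on $\coneoff$ is acylindrical and gives the largest acylindrically hyperbolic structure on $W$. The stable subgroups of $W$ are the finitely generated, undistorted subgroups whose infinite order elements are all loxodromic on $\coneoff$.
\end{summarytheorem}

We do not revisit the classification of Morse special subgroups in \cite{CCT}.

\subsection{Why is the proof short?}
The proof in \cite{CCT} first characterizes the Morse property using CAT(0) bridges, strong contraction, and divergence. It relates grids of walls to wide parabolics through several theorems of Caprace \cite{Cap} and an induction on rank. It then constructs a non-geodesic hyperbolic metric on the Niblo--Reeves cube complex, and finally compares that metric with $\coneoff$.

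We use none of these steps. Call two disjoint walls \emph{remote} if no wide parabolic subgroup contains both of their reflections. Everything follows from two facts.
\begin{itemize}
\item Few walls cross both walls of a remote pair (Proposition~\ref{prop:few}).
\item The distance between two vertices in $\coneoff$ is comparable to the length of a longest chain of pairwise remote walls separating them (Theorem~\ref{thm:distance}).
\end{itemize}
Both come from one elementary lemma about the difference of two nested roots. Given these facts, hyperbolicity and Morse recognition are proved by counting walls. The outside inputs are the standard facts on Coxeter groups in Section~\ref{sec:roots}, the theorems of Ramsey and Dilworth, and Bowditch's hyperbolicity criterion.

\subsection{Relation to earlier work}
The space $\coneoff$ and the theorems above are due to \cite{CCT}, and the sequel \cite{CCT2} uses the main theorem as an input. General constructions of hyperbolic spaces that detect contracting directions appear in \cite{PSZ,Zbi}, but they do not identify the resulting space with $\coneoff$.

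Lemma~\ref{lem:key} takes the place of the Grid Lemma of Caprace and Przytycki \cite[Lemma~2.8]{CM}. It starts from the fact, due to Dyer \cite{Dyer} and to Fu \cite{Fu} following a suggestion of Howlett, that the difference of two nested roots lies in the imaginary cone. We prove the form of this that we need. Pigeonhole arguments on the values of the Tits form appear in \cite{NR,Cap}. Lemma~\ref{lem:ramsey} is a substitute for the induction on rank in \cite[Section~3.2]{CCT}.

Measuring distance by chains of well-separated walls is an idea of Genevois \cite{Gen19}, who also applied Bowditch's criterion to cone-offs of cube complexes \cite{Gen21}. Proposition~\ref{prop:tomorse} is a combinatorial version of the divergence arguments in \cite{CS,CL,CCT}. The proof of Theorem~\ref{thm:subgroups} borrows its pigeonhole strategy from \cite{BBKL}, as does the proof in \cite{CCT}.

\subsection{Plan of the paper}
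Section~\ref{sec:prelim} fixes notation and lists what we quote. Section~\ref{sec:remote} proves the two facts about remote walls, and Section~\ref{sec:model} deduces the main theorem. Section~\ref{sec:more}, which is not needed for the main theorem, treats acylindricity and stable subgroups.

\section{Preliminaries}\label{sec:prelim}

Fix $(W,S)$ with $S$ finite. All constants may depend on it. Let $X=\Sigma^{(1)}$ be the Cayley graph and $d$ its metric. The inclusion $X\to\Sigma$ is a quasiisometry. General references are \cite{BB,Davis,Hum}.

\subsection{Roots and walls}\label{sec:roots}
Let $V$ be the real vector space with basis $(\alpha_s)_{s\in S}$ and Tits form $\form{\alpha_s}{\alpha_t}=-\cos(\pi/m_{st})$. Let $V_T$ be the span of $(\alpha_s)_{s\in T}$. The \emph{roots} are the vectors $w\alpha_s$. Each root is positive or negative according to the common sign of its coefficients, and $s$ permutes the positive roots other than $\alpha_s$. The \emph{height} of a vector is the sum of its coefficients.

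We identify a root $\alpha$ with the halfspace $\{w\in W\mid w^{-1}\alpha>0\}$, whose complement is $-\alpha$. The pair $\{\pm\alpha\}$ is a \emph{wall}, with reflection $r_\alpha$. The edge $\{w,ws\}$ crosses exactly one wall, the one with reflection $wsw^{-1}$. An edge path is geodesic if and only if it crosses no wall twice. Set
\[\Phi(x,y):=\{\alpha\mid x\in\alpha,\ y\notin\alpha\},\qquad\text{so that}\qquad d(x,y)=|\Phi(x,y)|.\]
Roots $\alpha$ and $\beta$ are \emph{nested} if one contains the other, and \emph{transverse} if all four sets $\pm\alpha\cap\pm\beta$ are nonempty. Two roots of $\Phi(x,y)$ are either transverse or nested. If they are distinct and nested, a geodesic from $x$ to $y$ leaves the smaller one first.

A \emph{parabolic subgroup} is a conjugate of some $W_T$. Its \emph{rank} is $|T|$, and it is called spherical (that is, finite), irreducible, affine, or wide when $T$ is. Let $T^\perp$ be the set of $s\in S\setminus T$ that commute with every element of $T$. We use the following standard facts.

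\begin{enumerate}[label=(F\arabic*)]
\item\label{F:nested} Roots $\alpha$ and $\beta$ are nested if and only if $\form\alpha\beta\geq1$, so they are transverse if and only if $|\form\alpha\beta|<1$. If $\alpha\subsetneq\beta$ then $r_\alpha r_\beta$ has infinite order. See \cite{BrHo} and \cite[Section~3]{Fu}.
\item\label{F:finite} The set $F$ of values $\form\alpha\beta$ on transverse pairs of roots is finite \cite{BrHo}, \cite[Section~4.5]{BB}.
\item\label{F:parabolic} We have $r_\alpha\in W_T$ if and only if $\alpha\in V_T$, and then $\alpha$ is supported on one component of $T$. We have $r_\alpha\in wW_Tw^{-1}$ if and only if $wW_T$ meets both $\alpha$ and $-\alpha$. Intersections of parabolics are parabolic. A parabolic properly contained in $W_T$ is conjugate in $W_T$ to $W_U$ for some $U\subsetneq T$.
\item\label{F:normalizer} If $K\subset S$ is irreducible and nonspherical then the normalizer of $W_K$ is $N(W_K)=W_K\times W_{K^\perp}$ \cite[Proposition~5.5]{Deo}, \cite[Lemma~2.1]{CM}.
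\item\label{F:affine} An irreducible $K$ is affine if and only if the form on $V_K$ is positive semidefinite and degenerate. In that case $W_K$ is virtually $\mathbb Z^{|K|-1}$ and its proper parabolics are finite. If $|K|=2$ then no two of its roots are transverse.
\end{enumerate}

Write $\pc(\alpha,\beta)$ for the smallest parabolic containing $r_\alpha$ and $r_\beta$. A coset that meets $\alpha$ and $-\beta$ meets both sides of every root between $\alpha$ and $\beta$. Thus \ref{F:parabolic} gives
\begin{equation}\label{eq:between}
\alpha\subset\eta\subset\beta\implies r_\eta\in\pc(\alpha,\beta).
\end{equation}
Set $f:=|F|$ and $D:=(f+1)^{|S|}$.

\begin{lemma}\label{lem:finiteness}
A set of pairwise transverse roots has at most $D$ elements. Only finitely many positive roots have height below a given bound.
\end{lemma}
\begin{proof}
Within a pairwise transverse set, choose a basis of its span. The products of a member of the set with the basis vectors lie in $F\cup\{1\}$. If two members $\alpha,\alpha'$ have the same products then $\form\alpha{\alpha'}=\form\alpha\alpha=1$, so they are equal. This proves the first claim.

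Let $\kappa$ be the least positive element of $F\cup\{1\}$, and let $\beta$ be a positive root that is not simple. Since $\form\beta\beta>0$, some $s$ has $\form\beta{\alpha_s}>0$, hence $\form\beta{\alpha_s}\geq\kappa$. Then $s\beta$ is positive, and its height is smaller than that of $\beta$ by at least $2\kappa$. So a positive root of height $h$ is the image of a simple root under an element of length at most $h/2\kappa$.
\end{proof}

\subsection{Wide parabolics and the coned-off space}
To build $\coneoff$ from $X$, add one vertex for each coset $wW_T$ with $T$ wide, and join it to each element of the coset by an edge of length $1/2$. On $W$, the resulting metric $\dcone$ is the word metric of
\[\widehat S:=S\cup\bigcup_{T\text{ wide}}W_T.\]
So $\coneoff$ is equivariantly quasiisometric to the Cayley graph $\widehat X$ of $(W,\widehat S)$. The natural map $\iota\colon\Sigma\to\coneoff$ sends each point to a nearest vertex of $\Sigma$.

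Call an edge path in $X$ \emph{inessential} if its set of labels is spherical or is contained in a wide set, and \emph{essential} otherwise. Let $\Delta\geq1$ be an integer bounding the diameters of the finite groups $W_T$. The endpoints of an inessential path are at $\dcone$--distance at most $\Delta$. Versions of the next observations appear in \cite{CCT}.

\begin{lemma}\label{lem:wide}\mbox{}
\begin{enumerate}
\item If an irreducible nonspherical parabolic $P$ lies in a wide parabolic, then $N(P)$ is wide.
\item If one wide parabolic contains the reflections in all the walls crossed by an edge path, then the path is inessential.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \ref{F:parabolic}, $P$ lies in one irreducible factor $Q$ of the wide parabolic. If $Q$ is affine of rank at least 3 then $P=Q$, by \ref{F:affine}. Otherwise there is a second infinite factor, which centralizes $P$, so $N(P)/P$ is infinite. In both cases $N(P)$ is wide, by \ref{F:normalizer}.

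(2) If the path starts at $x$ and has label set $T$, then these reflections generate $xW_Tx^{-1}$. Suppose $T$ has a nonspherical component $K$. By (1) and \ref{F:normalizer}, the set $K\cup K^\perp$ is wide, and it contains $T$.
\end{proof}

\subsection{Morse and hyperbolic geometry}
A subset $Z$ is \emph{$\mu$--Morse} if, for all $\lambda$ and $\epsilon$, every $(\lambda,\epsilon)$--quasigeodesic with endpoints in $Z$ stays within $\mu(\lambda,\epsilon)$ of $Z$. It is \emph{$(\lambda,\epsilon)$--quasigeodesically connected} if any two of its points are joined by a $(\lambda,\epsilon)$--quasigeodesic with image in $Z$. It is \emph{$(\lambda,\epsilon,\mu)$--stable} if these quasigeodesics can be chosen $\mu$--Morse.

An \emph{$L$--path} is an edge path in which every subpath, with endpoints $a$ and $b$ say, has length at most $L\,d(a,b)+L$. Every quasigeodesic in $\Sigma$ is at bounded Hausdorff distance from an $L$--path in $X$, with both bounds depending only on its constants \cite[III.H.1.11]{BH}.

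\begin{theorem}[{Bowditch \cite[Proposition~3.1]{Bow}}]\label{thm:bowditch}
Let $\Gamma$ be a connected graph and let $h\geq0$. Suppose that each pair of vertices $x,y$ is assigned a connected subgraph $\mathcal L(x,y)$ containing $x$ and $y$, in such a way that:
\begin{enumerate}
\item $\mathcal L(x,y)$ has diameter at most $h$ in $\Gamma$ whenever $x$ and $y$ are equal or adjacent;
\item $\mathcal L(x,y)$ lies in the $h$--neighborhood of $\mathcal L(x,z)\cup\mathcal L(z,y)$ for all $x,y,z$.
\end{enumerate}
Then $\Gamma$ is hyperbolic.
\end{theorem}

\section{Remote walls}\label{sec:remote}

\begin{definition}
Write $\alpha\ll\beta$, and call the pair \emph{remote}, if $\alpha\subsetneq\beta$ and no wide parabolic contains both $r_\alpha$ and $r_\beta$. A \emph{remote chain} of length $k$ is a sequence $\alpha_1\ll\cdots\ll\alpha_k$. Let $\rho(x,y)$ be the greatest length of a remote chain in $\Phi(x,y)$.
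\end{definition}

By \eqref{eq:between}, $\alpha'\subset\alpha\ll\beta\subset\beta'$ implies $\alpha'\ll\beta'$. In particular $\ll$ is transitive. A single root is a remote chain, so $\rho(x,y)\geq1$ when $x\neq y$. The goal of this section is to prove Proposition~\ref{prop:few} and the following theorem.

\begin{theorem}\label{thm:distance}
There is an integer $C$ such that $\rho\leq\dcone\leq C\rho$ on $W\times W$.
\end{theorem}

\subsection{The difference of two nested roots}

\begin{lemma}\label{lem:key}
Let $\alpha\subsetneq\beta$ be roots. Then $P:=\pc(\alpha,\beta)$ is irreducible and nonspherical, and the following hold.
\begin{enumerate}
\item If a root $\eta$ is orthogonal to $\beta-\alpha$, then $r_\eta\in N(P)$.
\item If two roots $\eta\subsetneq\eta'$ are orthogonal to $\beta-\alpha$, and $\eta$ is transverse to $\alpha$, then $N(P)$ is wide.
\end{enumerate}
\end{lemma}
\begin{proof}
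Translate so that $P=W_K$. By \ref{F:nested}, $K$ is nonspherical and $\form\alpha\beta\geq1$. So $\alpha$ and $\beta$ are supported on the same component of $K$, and by minimality of $P$ this component is $K$.

Some edge of $W_K$ crosses the wall of $\alpha$, and one of its endpoints lies in $\beta\setminus\alpha$. After translating by an element of $W_K$, we may therefore assume that $\beta$ and $-\alpha$ are both positive. Among the $W_K$--translates with this property, Lemma~\ref{lem:finiteness} lets us choose one for which
\[\delta:=\beta-\alpha=\sum_s\delta_s\alpha_s\]
has least height. By minimality of $P$, we have $\delta_s>0$ exactly when $s\in K$.

We claim that $\form\delta{\alpha_s}\leq0$ for all $s\in S$. For $s\notin K$ this is clear, with equality exactly when $s\in K^\perp$. Suppose $s\in K$ and $\form\delta{\alpha_s}>0$. Since
\[\form\delta\beta=\form\delta{-\alpha}=1-\form\alpha\beta\leq0,\]
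the root $\alpha_s$ is neither $\beta$ nor $-\alpha$. So $s$ keeps both of these roots positive while lowering the height of $\delta$. This contradiction proves the claim.

Let $J:=\{s\in K\mid\form\delta{\alpha_s}=0\}$. The coefficients of a root all have the same sign, so by the claim a root orthogonal to $\delta$ is supported on $J\cup K^\perp$. It therefore lies in $V_J$ or in $V_{K^\perp}$. This proves (1).

For (2), the roots $\eta$ and $\eta'$ are not orthogonal, so they both lie in $V_{K^\perp}$ or both lie in $V_J$. In the first case $K^\perp$ is nonspherical, so $N(P)$ is wide. For the second case, expanding the form shows that every $v=\sum_{s\in K}v_s\delta_s\alpha_s$ satisfies
\[\form vv=\sum_{s\in K}v_s^2\,\delta_s\form\delta{\alpha_s}-\frac12\sum_{s,t\in K}\delta_s\delta_t\form{\alpha_s}{\alpha_t}(v_s-v_t)^2.\]
For $v\in V_J$ the first sum vanishes, so $\form vv\geq0$. Since $K$ is connected, equality holds only when $v$ is a multiple of $\delta$. The nonzero vector $v=\eta'-\eta\in V_J$ has $\form vv=2-2\form\eta{\eta'}\leq0$. Hence $\delta\in V_J$, so $J=K$ and the form on $V_K$ is positive semidefinite and degenerate. Thus $K$ is affine. It has the transverse roots $\eta$ and $\alpha$, so $|K|\geq3$, and $N(P)$ is wide.
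\end{proof}

\subsection{Few walls cross a remote pair}
Set $M:=f^2D$.

\begin{proposition}\label{prop:few}
Suppose $\alpha\ll\beta$, with $a,u\in\alpha$ and $b,v\notin\beta$. Then at most $M$ walls separate $\{a,b\}$ from $\{u,v\}$. Consequently,
\begin{equation}\label{eq:rectangle}
d(a,u)\leq d(a,b)+d(u,v)+M.
\end{equation}
\end{proposition}
\begin{proof}
Orient each such wall as a root $\eta\in\Phi(a,u)$. The four points show that $\eta$ is transverse to both $\alpha$ and $\beta$, so $(\form\eta\alpha,\form\eta\beta)\in F^2$. If there are more than $f^2D$ of these roots, then $D+1$ of them give the same element of $F^2$. By Lemma~\ref{lem:finiteness}, two of those are nested, say $\eta\subsetneq\eta'$. Now $\alpha$ and $\beta$ are orthogonal to $\eta'-\eta$. Apply Lemma~\ref{lem:key} with the roles of the two pairs exchanged. It says that $N(\pc(\eta,\eta'))$ is wide and contains $r_\alpha$ and $r_\beta$, which contradicts $\alpha\ll\beta$.

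For \eqref{eq:rectangle}, a wall separating $a$ from $u$ must separate $a$ from $b$, or $u$ from $v$, or $\{a,b\}$ from $\{u,v\}$.
\end{proof}

\subsection{Producing remote chains}

\begin{lemma}\label{lem:ramsey}
For each $k\geq2$ there is $m(k)$ such that any $m(k)$ roots of a set $\Phi(x,y)$ include roots $\alpha_1\subsetneq\cdots\subsetneq\alpha_k$ for which the parabolics $\pc(\alpha_i,\alpha_j)$, $i<j$, all coincide.
\end{lemma}
\begin{proof}
Color a pair of roots $0$ if it is transverse, and otherwise by the rank of its parabolic closure. If $m(k)$ is large, Ramsey's theorem gives a monochromatic set of size $\max\{k,D+1\}$. By Lemma~\ref{lem:finiteness} its color is not $0$, so it contains $\alpha_1\subsetneq\cdots\subsetneq\alpha_k$. Each $\pc(\alpha_i,\alpha_j)$ lies in $\pc(\alpha_1,\alpha_k)$, by \eqref{eq:between}, and has the same rank. So they are equal.
\end{proof}

Set $m:=m(2f+2)$.

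\begin{proposition}\label{prop:many}
If a geodesic in $X$ from $x$ to $y$ has $k$ edge-disjoint essential subsegments, then $\rho(x,y)\geq k/2m$.
\end{proposition}
\begin{proof}
For each of the first, third, fifth, \dots\ subsegments, choose a root of $\Phi(x,y)$ whose wall it crosses. It suffices to show that any $m$ of the chosen roots include a remote pair. Indeed, Dilworth's theorem then partitions the chosen roots, of which there are at least $k/2$, into fewer than $m$ remote chains.

Suppose that some $m$ of them include no remote pair. Lemma~\ref{lem:ramsey} extracts $\alpha_1\subsetneq\cdots\subsetneq\alpha_{2f+2}$ with a common closure $P=\pc(\alpha_i,\alpha_j)$. This $P$ lies in a wide parabolic, so $N(P)$ is wide, by Lemmas~\ref{lem:key} and~\ref{lem:wide}(1). The geodesic has an essential subsegment $\sigma$ between the walls of $\alpha_{f+1}$ and $\alpha_{f+2}$. Let $\eta\in\Phi(x,y)$ be any root whose wall $\sigma$ crosses.

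Suppose $\eta$ is transverse to all of $\alpha_1,\dots,\alpha_{f+1}$, or to all of $\alpha_{f+2},\dots,\alpha_{2f+2}$. Then $\form\eta{\alpha_i}=\form\eta{\alpha_j}$ for some $i<j$, so $r_\eta\in N(P)$ by Lemma~\ref{lem:key}(1). In the remaining case, $\alpha_i\subset\eta\subset\alpha_j$ for some $i\leq f+1<j$, so $r_\eta\in P$ by \eqref{eq:between}.

Thus $N(P)$ contains the reflections in all the walls crossed by $\sigma$. This contradicts Lemma~\ref{lem:wide}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
The endpoints of an edge of $\widehat X$ are separated either by a single wall, or by walls whose reflections lie in one wide parabolic. So at most one root of a remote chain separates them. This gives $\rho\leq\dcone$.

Conversely, let $x\neq y$. From a geodesic in $X$ joining them, repeatedly cut off the shortest essential initial segment. This yields $k$ essential pieces and an inessential remainder. Each piece is an inessential path followed by one edge. By Proposition~\ref{prop:many},
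\[\dcone(x,y)\leq(\Delta+1)(k+1)\leq(\Delta+1)(2m+1)\,\rho(x,y).\qedhere\]
\end{proof}

\section{The hyperbolic model}\label{sec:model}

We now deduce the main theorem from Section~\ref{sec:remote}. The notation $[x,y]$ always refers to a geodesic in $X$.

\subsection{Hyperbolicity}

\begin{theorem}\label{thm:hyperbolic}
The space $\coneoff$ is hyperbolic.
\end{theorem}
\begin{proof}
We apply Theorem~\ref{thm:bowditch} to $\widehat X$, with $\mathcal L(x,y):=[x,y]$ and $h:=C(2M+7)$. If $a$ precedes $b$ on $[x,y]$, then $\Phi(a,b)\subset\Phi(x,y)$, so $\dcone(a,b)\leq C\dcone(x,y)$ by Theorem~\ref{thm:distance}. This gives the first condition.

For the second, let $p$ be a vertex of $[x,y]$. If $\rho(p,y)<7$ then $\dcone(p,y)\leq h$. Otherwise, since $\rho(p,\cdot)$ increases by at most 1 along each edge, there is a vertex $b$ after $p$ on $[x,y]$ with $\rho(p,b)=7$. Take $\alpha_1\ll\cdots\ll\alpha_7$ in $\Phi(p,b)$. If $z\notin\alpha_4$, then the first four of these roots lie in $\Phi(x,z)$. If $z\in\alpha_4$, then the last four lie in $\Phi(z,y)$. So for $[u,v]$ equal to one of $[x,z]$ and $[z,y]$, we have roots
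\[\beta_1\ll\beta_2\ll\beta_3\ll\beta_4\quad\text{in}\quad\Phi(p,b)\cap\Phi(u,v).\]
Let $q$ be the first vertex of $[u,v]$ outside $\beta_2$. Then $q\in\beta_3$.

No wall separates $q$ from both $u$ and $v$. So a wall that separates $\{p,b\}$ from $q$ separates $\{p,b\}$ from $\{u,q\}$ or from $\{q,v\}$. By Proposition~\ref{prop:few}, applied to $\beta_1\ll\beta_2$ and to $\beta_3\ll\beta_4$ respectively, there are at most $2M$ such walls. All other roots of $\Phi(p,q)$ lie in $\Phi(p,b)$. Hence $\rho(p,q)\leq2M+7$, and $\dcone(p,q)\leq h$.
\end{proof}

\subsection{Recognizing Morse quasigeodesics}

\begin{theorem}\label{thm:morse}
Let $\gamma$ be a $(\lambda,\epsilon)$--quasigeodesic in $\Sigma$.
\begin{enumerate}
\item If $\gamma$ is $\mu$--Morse, then $\iota\circ\gamma$ is a quasigeodesic with constants depending only on $\lambda,\epsilon,\mu$.
\item If $\iota\circ\gamma$ is a $(\lambda',\epsilon')$--quasigeodesic, then $\gamma$ is Morse with gauge depending only on $\lambda,\epsilon,\lambda',\epsilon'$.
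\end{enumerate}
\end{theorem}

The Morse property is preserved, with control on the gauge, by quasiisometries and by changes of bounded Hausdorff distance. So we may work with $L$--paths in $X$ throughout. Since $\dcone\leq d$, Theorem~\ref{thm:distance} shows that $\iota\circ\gamma$ is a quasigeodesic exactly when, for some $L$,
\begin{equation}\label{eq:progress}
\rho(a,b)\geq d(a,b)/L-L\quad\text{for all vertices $a,b$ of $\gamma$.}
\end{equation}
This condition also survives changes of bounded Hausdorff distance, with control on $L$. We treat the two implications in turn.

\begin{lemma}\label{lem:detour}
There is $L_0$ such that any two vertices $a,b$ of a coset $wW_T$, with $T$ wide, are joined by two $L_0$--paths at Hausdorff distance at least $d(a,b)/L_0-L_0$ from each other.
\end{lemma}
\begin{proof}
There are finitely many $T$. Each $W_T$ is isometrically embedded in $X$ and is quasiisometric to a product $Y_1\times Y_2$ of two infinite Cayley graphs with the $\ell^1$ metric. So it suffices to prove the statement in such a product.

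Let $a=(a_1,a_2)$ and $b=(b_1,b_2)$ be at distance $n$, with $d(a_1,b_1)\geq n/2$, say. Choose $c\in Y_2$ at distance $2n$ from $a_2$, and join the points $a$, $(a_1,c)$, $(b_1,c)$, $b$ in order by geodesics. This path has length at most $6n$. Any two consecutive legs form a geodesic, and the first and last legs are at least $n/2$ apart, so it is a $12$--path. Its point $(a_1,c)$ is at distance at least $n$ from any geodesic joining $a$ to $b$.
\end{proof}

\begin{proposition}\label{prop:frommorse}
Given $L$ and $\mu$, there is an integer $B$ with the following property. If $x$ and $y$ are vertices of a $\mu$--Morse $L$--path $\gamma$, then every subsegment of $[x,y]$ of length at least $B$ is essential.
\end{proposition}
\begin{proof}
All bounds in this proof depend only on $L$ and $\mu$. Let $[a,b]\subset[x,y]$ be inessential. If its label set is spherical then $d(a,b)\leq\Delta$, so suppose that it lies in a coset $wW_T$ with $T$ wide. Its endpoints are within $\mu(1,0)$ of points $\gamma(s)$ and $\gamma(t)$.

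Let $\sigma$ be any $L_0$--path from $a$ to $b$. By the Morse property, $\sigma$ lies in a bounded neighborhood of $\gamma$. Send each parameter of $\sigma$ to the parameter of a nearby point of $\gamma$, with the two ends going to $s$ and $t$. This is a quasiisometric embedding of an interval into $\mathbb R$, with bounded constants. Such a map is coarsely monotone, so its image is at bounded Hausdorff distance from the interval between $s$ and $t$. Thus every such $\sigma$ is at bounded Hausdorff distance from the same subpath of $\gamma$. Lemma~\ref{lem:detour} now bounds $d(a,b)$.
\end{proof}

\begin{proposition}\label{prop:tomorse}
An $L$--path $\gamma$ that satisfies \eqref{eq:progress} is Morse, with gauge depending only on $L$.
\end{proposition}
\begin{proof}
The hypotheses persist when $L$ increases. So it suffices, for $L$ a positive integer, to show that every $L$--path $\sigma$ with endpoints on $\gamma$ stays within a distance of $\gamma$ that depends only on $L$.

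Set $R:=M+8L^2$. A vertex of $\sigma$ farther than $R$ from $\gamma$ lies on a subpath $\sigma'$ whose vertices are all at distance at least $R$ from $\gamma$, and whose endpoints $u,v$ are at distance exactly $R$. We must bound the length $|\sigma'|$. Choose $a,b\in\gamma$ with $d(a,u)=d(b,v)=R$. Let $\gamma'$ be a subpath of $\gamma$ from $a$ to $b$, and put $n:=d(a,b)$. Then
\[|\gamma'|\leq Ln+L\qquad\text{and}\qquad|\sigma'|\leq L(n+2R)+L,\]
so it suffices to bound $n$.

All but at most $2R$ roots of $\Phi(a,b)$ lie in $\Phi(u,v)$. By \eqref{eq:progress}, the set $\Phi(a,b)\cap\Phi(u,v)$ therefore contains a possibly empty chain $\alpha_1\ll\cdots\ll\alpha_{2k}$ with
\[2k\geq n/L-L-2R-1.\]
Let $\gamma_i$ be the subpath of $\gamma'$ from the edge on which it first leaves $\alpha_{2i-1}$ to the edge on which it first leaves $\alpha_{2i}$, inclusive. Define $\sigma_i\subset\sigma'$ in the same way. The $\gamma_i$ occupy non-overlapping parameter intervals, as do the $\sigma_i$. The initial vertices of $\gamma_i$ and $\sigma_i$ are at least $R$ apart, so \eqref{eq:rectangle} gives $|\gamma_i|+|\sigma_i|\geq R-M=8L^2$. Summing over $i$,
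\[8L^2k\leq|\gamma'|+|\sigma'|\leq2L(n+R+1).\]
Together with the lower bound on $k$, this gives $n\leq R+1+2L(L+2R+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morse}]
If $\gamma$ is Morse, then Propositions~\ref{prop:frommorse} and~\ref{prop:many} give $\rho(x,y)\geq\lfloor d(x,y)/B\rfloor/2m$ for all vertices $x,y$ of $\gamma$. This implies \eqref{eq:progress} and proves (1). Part (2) is Proposition~\ref{prop:tomorse}.
\end{proof}

\begin{corollary}\label{cor:stable}
Let $Z\subset\Sigma$ be $(\lambda,\epsilon)$--quasigeodesically connected. If $Z$ is $(\lambda,\epsilon,\mu)$--stable, then $\iota|_Z$ is a quasiisometric embedding with constants depending only on $\lambda,\epsilon,\mu$. If $\iota|_Z$ is a $(\lambda',\epsilon')$--quasiisometric embedding, then $Z$ is $(\lambda,\epsilon,\mu)$--stable for some $\mu$ depending only on $\lambda,\epsilon,\lambda',\epsilon'$.
\end{corollary}
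\begin{proof}
In the first case, join two given points of $Z$ by a $\mu$--Morse $(\lambda,\epsilon)$--quasigeodesic. By Theorem~\ref{thm:morse}(1), their distances in $\Sigma$ and in $\coneoff$ are both uniformly comparable to the length of its domain. In the second case, $\iota$ takes the $(\lambda,\epsilon)$--quasigeodesics in $Z$ to uniform quasigeodesics, so they are uniformly Morse by Theorem~\ref{thm:morse}(2).
\end{proof}

This completes the proof of the main theorem. We record one by-product.

\begin{corollary}\label{cor:labels}
A geodesic in $X$ is Morse if and only if its subsegments whose labels lie in a wide subset of $S$ have bounded length. The gauge and the bound each control the other.
\end{corollary}
\begin{proof}
One direction is Proposition~\ref{prop:frommorse}. Conversely, a subsegment longer than both the bound and $\Delta$ is essential. So Proposition~\ref{prop:many} gives \eqref{eq:progress}, and Proposition~\ref{prop:tomorse} applies.
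\end{proof}

\section{Further applications of remote chains}\label{sec:more}

We use two more standard facts here: $W$ is virtually torsion-free, and its finite subgroups have bounded order \cite[Corollaries~6.12.12 and~D.2.9]{Davis}.

\subsection{Acylindricity}
An action is \emph{acylindrical} if for every $\epsilon$ there is $R$ such that, for any two points at distance at least $R$, the number of group elements that move both points by at most $\epsilon$ is uniformly bounded. A generating set is \emph{acylindrically hyperbolic} if its Cayley graph is hyperbolic and the action on it is acylindrical. It gives the \emph{largest} such structure \cite{ABO} if it has bounded word length with respect to every other acylindrically hyperbolic generating set.

\begin{theorem}\label{thm:acyl}
The action of $W$ on $\coneoff$ is acylindrical, and $\widehat S$ gives the largest acylindrically hyperbolic structure on $W$.
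\end{theorem}

Call a remote pair $\alpha\ll\beta$ \emph{tight} if no other remote pair $\alpha'\ll\beta'$ has $\alpha\subset\alpha'$ and $\beta'\subset\beta$. This notion is $W$--invariant. Only finitely many roots lie between two given roots, so every remote pair encloses a tight one.

\begin{lemma}\label{lem:tight}
Let $m':=m(f+3)$. The set $\Phi(x,y)$ contains at most $(m'\dcone(x,y))^2$ tight pairs.
\end{lemma}
\begin{proof}
Every root of $\Phi(x,y)$ separates the endpoints of some edge of a fixed $\widehat X$--geodesic from $x$ to $y$. Also, $(\alpha,\beta)\mapsto(-\beta,-\alpha)$ exchanges the first and second terms of tight pairs. So it suffices to show that fewer than $m'$ first terms of tight pairs in $\Phi(x,y)$ have their reflections in a given wide parabolic.

Otherwise, Lemma~\ref{lem:ramsey} gives such first terms $\alpha_1\subsetneq\cdots\subsetneq\alpha_{f+3}$ with a common closure $P$, and $N(P)$ is wide. Take $\beta\in\Phi(x,y)$ with $\alpha_1\ll\beta$ tight, and let $i\geq3$. We cannot have $\beta\subset\alpha_i$, since that would give $\alpha_1\ll\alpha_i$. If $\alpha_i\subset\beta$, then
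\[r_{\alpha_1}\in P=\pc(\alpha_2,\alpha_i)\leq\pc(\alpha_2,\beta),\]
so $\alpha_2\ll\beta$, which contradicts tightness. Thus $\beta$ is transverse to the $f+1$ roots $\alpha_3,\dots,\alpha_{f+3}$, and has the same product with two of them. By Lemma~\ref{lem:key}(1), the wide parabolic $N(P)$ contains $r_\beta$ as well as $r_{\alpha_1}$. This contradicts $\alpha_1\ll\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acyl}]
In a hyperbolic space, an isometry that moves both ends of a geodesic a bounded amount moves every point of it a bounded amount. So it suffices, for each integer $\epsilon\geq0$ and all $x,y\in W$ with $\dcone(x,y)$ equal to $R:=C(2\epsilon+2)$, to bound the number of $g$ with $\dcone(x,gx)\leq\epsilon$ and $\dcone(y,gy)\leq\epsilon$.

Take $\alpha_1\ll\cdots\ll\alpha_{2\epsilon+2}$ in $\Phi(x,y)$, and a tight pair with $\alpha_{\epsilon+1}\subset\alpha\ll\beta\subset\alpha_{\epsilon+2}$. Since $\rho\leq\dcone$, each such $g$ has $g^{-1}x\in\alpha_{\epsilon+1}$ and $g^{-1}y\notin\alpha_{\epsilon+2}$. Hence $(g\alpha,g\beta)$ is one of at most $(m'R)^2$ tight pairs in $\Phi(x,y)$. If an element $k$ fixes $\alpha$ and $\beta$, then \eqref{eq:rectangle} gives $d(x,kx)\leq2d(x,y)+M$. So the stabilizer of $(\alpha,\beta)$ is finite, and hence has uniformly bounded order. This proves acylindricity.

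The last assertion follows by the usual argument \cite{ABO,CCT}. For $T$ wide, $W_T$ is virtually a product of two nontrivial torsion-free groups. So each of its infinite order elements has a power that lies in a copy of $\mathbb Z^2$. In an acylindrical action on a hyperbolic space, loxodromic elements have virtually cyclic centralizers, and a subgroup without loxodromic elements has bounded orbits \cite[Corollary~6.9 and Theorem~1.1]{Osin}. Thus each $W_T$, and therefore $\widehat S$, is bounded with respect to every acylindrically hyperbolic generating set.
\end{proof}

\subsection{Stable subgroups}

\begin{theorem}\label{thm:subgroups}
A finitely generated subgroup $G\leq W$ is stable if and only if it is undistorted and each of its infinite order elements is loxodromic on $\coneoff$.
\end{theorem}
\begin{proof}
A stable subgroup is quasigeodesically connected, hence undistorted, and it embeds quasiisometrically in $\coneoff$ by Corollary~\ref{cor:stable}. Infinite cyclic subgroups of the CAT(0) group $W$ are undistorted, so the infinite order elements of a stable subgroup are loxodromic.

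For the converse, by Corollary~\ref{cor:stable} it suffices to bound $\dcone(1,g)$ from below by an increasing linear function of $d(1,g)$, for $g\in G$. We may pass to a torsion-free subgroup of finite index. Then $G$ meets every wide parabolic trivially, because a wide parabolic fixes a cone vertex.

Fix a finite generating set of $G$. Call a chain $\alpha_1\subsetneq\cdots\subsetneq\alpha_k$ \emph{$c$--fast} if some path of length at most $ck$ in the Cayley graph of $G$ starts in $\alpha_1$ and ends outside $\alpha_k$. We first observe:
\begin{itemize}
\item[$(*)$] If a $c$--fast chain of length $tk$ is cut into $t$ consecutive blocks of length $k$, then at least half of the blocks are $(2c+2)$--fast.
\end{itemize}
Indeed, assign to each block the subpath from the edge that first leaves its first root to the edge that first leaves its last root. These subpaths have total length at most $ctk+t\leq(c+1)tk$.

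\smallskip
\noindent\emph{Claim.} For all $r\geq1$ and $c>0$ there is $k=k(r,c)\geq2$ such that, for every $c$--fast chain of length $k$, either $\alpha_1\ll\alpha_k$ or $\pc(\alpha_1,\alpha_k)$ has rank greater than $r$.
\smallskip

For $r=1$, take $k=2$. For $r>1$, let $k_0:=k(r-1,2c+2)$. Consider a $c$--fast chain of length $tk_0$ whose extreme roots are not remote and have a closure $P$ of rank at most $r$. Then $N(P)$ is wide. By $(*)$, at least $t/2$ blocks are $(2c+2)$--fast. By induction and \eqref{eq:between}, the extreme roots of each of these blocks have closure $P$. There are only finitely many $G$--orbits of $(2c+2)$--fast chains of length $k_0$. If $t$ is more than twice their number, then some element of $G$ takes one of these blocks to another. That element is nontrivial and lies in $N(P)$, a contradiction. This proves the claim.

Since $G$ is undistorted, there is $c_0$ with $|g|_G\leq c_0\,d(1,g)$ for all $g\in G$. Put
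\[c:=2c_0D,\qquad k_0:=k(|S|,2c+2),\qquad t:=\lfloor d(1,g)/(Dk_0)\rfloor,\]
and suppose $t\geq1$. By Lemma~\ref{lem:finiteness} and Dilworth's theorem, $\Phi(1,g)$ contains a chain of length $tk_0$. This chain is $c$--fast, since $|g|_G\leq ctk_0$. By $(*)$ and the claim, at least $t/2$ of its blocks have remote extreme roots. The first roots of those blocks form a remote chain, so $\dcone(1,g)\geq\rho(1,g)\geq t/2$.
\end{proof}

\end{document}
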